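\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\makeatletter
\def\paragraph{\medskip \@startsection{paragraph}{4}%
  \z@\z@{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Hexa}{\mathbb{H}}
\newcommand{\Tri}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Loop}{\mathsf{Loop}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of the dichotomy for loops in the complement of dimers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deleting a perfect matching from the hexagonal lattice leaves a collection of
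loops and bi-infinite paths. Glazman and Rey proved that, under any non-frozen
ergodic Gibbs measure, either each face lies inside infinitely many loops or
there is exactly one bi-infinite path. We give a short proof of their theorem.

We view the loops as domain walls between pluses and minuses. A single
double-dimer cycle shows that these spins are ergodic. Infinite plus clusters can
be merged by turning minuses into pluses, one face at a time. The usual proof of
uniqueness of the infinite cluster then applies.
\end{abstract}

\maketitle

\section{Introduction}

The loop~$O(n)$ model samples a family of disjoint cycles on the hexagonal
lattice, with weight~$n$ per cycle and weight~$x$ per edge; see the
survey~\cite{PS}. At~$n=1$, the cycles are the domain walls of the Ising model on
the triangular lattice. For~$x>1$ this Ising model is antiferromagnetic and the
FKG inequality fails. When~$1<x\le\sqrt3$, Crawford, Glazman, Harel and
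Peled~\cite{CGHP} showed that there is a bi-infinite path or else infinitely many
loops around each face. This note concerns the endpoint~$x=\infty$, where every
vertex must be visited and the finite-energy property is lost as well.

Let~$\Hexa$ be the hexagonal lattice, placed so that the centers of its faces
form the set~$\Z+e^{i\pi/3}\Z$. A set of edges~$w$ is \emph{fully packed} if each
vertex lies on exactly two of its edges. Its components are cycles, called
\emph{loops}, and bi-infinite paths. The edges outside~$w$ form a perfect
matching and are called \emph{dimers}.

\begin{Def}\label{def:gibbs}
A probability measure~$\Loop$ on fully-packed configurations is \emph{Gibbs} if
the following holds for every finite set of vertices~$V$. Given the states of the
edges with exactly one endpoint in~$V$, the states of the edges inside~$V$ are
uniform among the choices that give degree two to each vertex of~$V$.

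A translation-invariant Gibbs measure is \emph{ergodic} if it is trivial on
translation-invariant events, and \emph{frozen} if some edge belongs to~$w$ almost
surely. We write~$\mathfrak G$ for the set of those that are ergodic and not
frozen.
\end{Def}

\begin{Thm}[Glazman and Rey~\cite{GR}]\label{thm:main}
Each~$\Loop\in\mathfrak G$ has one of the following properties:
\begin{enumerate}
\item almost surely, every face is surrounded by infinitely many loops;
\item almost surely, there is exactly one bi-infinite path.
\end{enumerate}
\end{Thm}

The second alternative is not expected to occur, but we do not exclude it. For
$n\in[1,2]$ and~$x\in[1/\sqrt2,1]$, bi-infinite paths were excluded
in~\cite{GHZ} by means of a conditional FKG inequality. See~\cite{KK} for what
can be said about coexistence of infinite clusters without FKG, and~\cite{Li} for
a uniqueness theorem in another model that lacks finite energy.

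The proof in~\cite{GR} works with the paths themselves. It arranges them into a
tree, controls the loops and paths that cross suitable annuli, and rewires two
neighboring paths by induction on their distance. Paths that are glued together
need a further lemma, based on a determinantal formula for the probability that a
hexagon can be flipped. The case of exactly two paths has its own argument, and
the case of no paths uses the XOR lemma of~\cite{CGHP}.

\paragraph{Our approach and tools.}
We work with the spins and replace these steps by two observations.
\begin{itemize}
\item \emph{The spins are ergodic}, and not only their domain walls. Hence the
numbers of infinite plus clusters and infinite minus clusters equal the same
constant. This covers both special cases mentioned above.
\item \emph{Flips in one direction suffice.} A face can be flipped exactly when
it is a branch point of its cluster. To cut a bi-infinite line of minuses, walk
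along it to the first branch point and flip that face. No minus is created, so no
cut is ever undone. After finitely many cuts, the infinite plus clusters that
meet a given ball have merged.
\end{itemize}
The uniqueness argument of Newman and Schulman~\cite{NS} and Burton and
Keane~\cite{BK} then shows that the constant is~$0$ or~$1$. These values are the
two alternatives of the theorem.

The only result we quote is the existence of large double-dimer cycles, due to
Kenyon, Okounkov and Sheffield~\cite{KOS}, which is also an input of~\cite{GR}.
We take from~\cite{GR} the ideas of using flips in place of finite energy and of
switching along a double-dimer cycle; the latter goes back to cluster
swapping~\cite{She} and to the XOR trick~\cite{CGHP}. Our walk to a branch point
is a relative of the base case of the swapping lemma in~\cite{GR}. The spin
representation is classical~\cite{BH}, and so is the approximation of invariant
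events by distant local ones~\cite[Proposition~14.9]{Geo}.

\section{Notation and spin flips}

\subsection{Graph notation}
We identify the faces of~$\Hexa$ with the vertices of the dual triangular
lattice~$\Tri$. Neighbors, paths and connectivity of faces refer to~$\Tri$. A
\emph{line} is a bi-infinite self-avoiding path in~$\Tri$. Let~$\Lambda_n$
and~$\partial\Lambda_n$ be the sets of faces at graph distance at most~$n$ and
exactly~$n$ from~$0$. Then~$|\Lambda_n|\ge 3n^2$ and~$|\partial\Lambda_n|=6n$
for~$n\ge1$. The symbol~$\oplus$ stands for symmetric difference.

\subsection{Spins and clusters}
An assignment~$\sigma$ of spins~$\pm1$ to the faces is \emph{admissible} if no
triangle of~$\Tri$ has three equal spins. Equivalently, the set~$w(\sigma)$ of
edges of~$\Hexa$ that separate opposite spins is fully packed. Every fully-packed
configuration comes from exactly two assignments, $\sigma$ and~$-\sigma$.

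From now on we fix~$\Loop\in\mathfrak G$. Sample~$w$ from~$\Loop$, choose one of
its two assignments with a fair coin, and call the resulting law~$\Prob$. It is
invariant under translations and under~$\sigma\mapsto-\sigma$.

A \emph{cluster} is a maximal connected set of faces with the same spin. The
\emph{degree} of a face is the number of neighbors that share its spin. By
admissibility these neighbors are pairwise non-adjacent. So the degree is at most
three, and the spins alternate around a face of degree three.

\subsection{Flip operation}
For a finite set of faces~$S$, let~$\sigma^S$ be obtained from~$\sigma$ by
reversing the spins in~$S$. If~$\sigma^S$ is admissible, we call it a
\emph{modification} of~$\sigma$; we allow~$S=\emptyset$. For example, flipping a
single face of degree three gives a modification.

\begin{Lem}\label{lem:flip}
For each finite~$S$, the map~$\sigma\mapsto\sigma^S$ preserves the restriction
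of~$\Prob$ to the event that~$\sigma^S$ is admissible. In particular, any almost
sure property of~$\sigma$ is almost surely shared by all modifications
of~$\sigma$.
\end{Lem}

\begin{proof}
The map replaces~$w$ by~$w\oplus E$, where~$E$ is the set of edges between~$S$
and its complement. This is an involution of the event that~$w\oplus E$ is fully
packed. It preserves the uniform measures of Definition~\ref{def:gibbs}, restricted
to this event, whenever~$V$ contains the endpoints of~$E$. Since~$V$ can be
arbitrarily large, it preserves the restriction of~$\Loop$. It also matches the
two assignments for~$w$ with the two for~$w\oplus E$. The last claim holds because
there are countably many sets~$S$.
\end{proof}

\section{Input from the dimer model}

If~$w$ and~$w'$ are fully packed, then~$w\oplus w'$ is also the symmetric
difference of their dimers. It consists of disjoint cycles and bi-infinite paths
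whose edges alternate between~$w$ and~$w'$.

\begin{Thm}[{\cite[Theorem~4.8]{KOS}}]\label{thm:KOS}
Let~$w$ and~$w'$ be independent samples of~$\Loop\in\mathfrak G$. Almost surely,
infinitely many cycles of~$w\oplus w'$ surround the face~$0$.
\end{Thm}

In~\cite{KOS} this is stated for rough measures, and all measures
in~$\mathfrak G$ are rough. Indeed, their slopes are interior to the Newton
polygon. Such a measure is rough unless its slope is an integer
point~\cite[Section~4.1]{KOS}, and the Newton polygon of~$\Hexa$ has no interior
integer point. See also~\cite[Appendix~A]{GR}. We use the theorem only through
the following consequence.

\begin{Lem}\label{lem:switch}
For every~$n$, one can couple~$\sigma\sim\Prob$ with a random finite
set~$S\supset\Lambda_n$ so that~$\sigma^S$ is admissible and has law~$\Prob$.
\end{Lem}

\begin{proof}
Take an independent copy~$\sigma'$ of~$\sigma$. Only finitely many cycles
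of~$w(\sigma)\oplus w(\sigma')$ meet a given bounded region. So, by
Theorem~\ref{thm:KOS}, there is an innermost cycle~$\Gamma$ that
surrounds~$\Lambda_n$. Let~$S$ be the set of faces inside it.

Fix a possible value~$\gamma$ of~$\Gamma$. On~$\{\Gamma=\gamma\}$, the edges
of~$\gamma$ alternate, so~$\sigma^S$ and~$(\sigma')^S$ are admissible. Flipping~$S$
in both copies leaves~$w(\sigma)\oplus w(\sigma')$ unchanged and hence preserves
this event. By Lemma~\ref{lem:flip}, it preserves~$\Prob\otimes\Prob$ on this
event. Now sum over~$\gamma$.
\end{proof}

\section{Main lemmata and derivation of Theorem~\ref{thm:main}}

A finite connected set of pluses is a \emph{trifurcation} if removing it from its
cluster leaves at least three infinite components.

\begin{Lem}[Merging]\label{lem:merge}
Almost surely, for every~$n$, there is a modification~$\tau\ge\sigma$ such
that~$\Lambda_n$ meets at most one infinite plus cluster of~$\tau$.
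\end{Lem}

\begin{Lem}[Ergodicity]\label{lem:ergodic}
Every translation-invariant event has probability~$0$ or~$1$ under~$\Prob$.
\end{Lem}

\begin{Lem}[Burton--Keane]\label{lem:BK}
Almost surely, there is no trifurcation.
\end{Lem}

The first two lemmata are proved in Sections~\ref{sec:merge}
and~\ref{sec:ergodic}. The third is standard, and its proof is recalled in
Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:ergodic} and symmetry, there is a
constant~$k\in\{0,1,\dots,\infty\}$ such that, almost surely, there are
exactly~$k$ infinite clusters of each sign. We first show that~$k\le1$. By
Lemma~\ref{lem:flip}, we can fix~$\sigma$ as in Lemma~\ref{lem:merge} such that
all its modifications have~$k$ infinite plus clusters and no trifurcation.

Suppose that~$2\le k<\infty$. Apply Lemma~\ref{lem:merge} to a ball that meets all
infinite plus clusters of~$\sigma$. Each infinite plus cluster of~$\tau$ contains
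one of~$\sigma$, and therefore meets the ball. So~$\tau$ has only one, a
contradiction.

Suppose that~$k=\infty$. Apply Lemma~\ref{lem:merge} to a ball that meets three
infinite plus clusters~$C_1,C_2,C_3$ of~$\sigma$. They lie in a single cluster~$C$
of~$\tau=\sigma^S$. Take a finite connected set~$K\subset C$ that
contains~$S\cap C$. All faces of~$C\setminus K$ are pluses of~$\sigma$, so no
component of~$C\setminus K$ meets two of the~$C_i$. As each~$C_i\setminus K$ has
an infinite component, $K$ is a trifurcation of~$\tau$, a contradiction.

It remains to translate the cases~$k=0$ and~$k=1$ into statements about~$w$. Note
that the faces along one side of a loop or bi-infinite path all lie in one
cluster.

If~$k=0$, all clusters are finite. The outer boundary of the cluster of any face
is then a loop around that face. The faces just outside this loop lie in another
finite cluster, whose outer boundary is a larger loop. Iterating gives infinitely
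many loops around the face.

If~$k=1$, there are two infinite clusters, of opposite signs. Two bi-infinite
paths would cut the plane into three regions, each containing an infinite cluster,
so there is at most one such path. Both infinite clusters lie outside all loops,
so a path of faces between them crosses each loop an even number of times. It
crosses~$w$ an odd number of times, so a bi-infinite path exists.
\end{proof}

\section{Cluster merging lemma}\label{sec:merge}

We first show that a walk along a cluster cannot avoid branch points forever.
Keep only the faces of degree two, and join two of them when they are neighbors
with the same spin. The components of this graph are called \emph{strands}. An
infinite strand is a one-sided or a two-sided path, and a two-sided strand is a
whole cluster.

\begin{Lem}\label{lem:strand}
Almost surely, all strands are finite.
\end{Lem}

\begin{proof}
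\emph{Step 1: there are no one-sided strands.}
Strands are disjoint, and a one-sided strand that starts in~$\Lambda_n$
meets~$\partial\Lambda_n$. The probability that one starts at a given face is
thus at most~$|\partial\Lambda_n|/|\Lambda_n|$ for all~$n$, and so is zero.

By Lemmata~\ref{lem:flip} and~\ref{lem:switch}, almost every~$\sigma$ has the
following two properties: none of its modifications has a one-sided strand,
and~$\sigma^S$ is admissible for some finite~$S\ne\emptyset$. Fix such~$\sigma$
and~$S$.

\smallskip
\emph{Step 2: if a modification of~$\sigma$ has an infinite strand, then all its
faces have degree two.}
Let~$\gamma$ be an infinite strand, say of pluses. It is two-sided, so any
face~$g\notin\gamma$ next to~$\gamma$ is a minus. Moreover, $g$ has degree at most
two. Otherwise we could flip it, which would raise the degree of its neighbors
in~$\gamma$ to three. The part of~$\gamma$ beyond the last of these neighbors would
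then be a one-sided strand.

The minus neighbors of each face of~$\gamma$ form two arcs, one on each side
of~$\gamma$. For two consecutive faces of~$\gamma$, the arcs on the same side share
a face. Hence~$g$ is the start of an infinite self-avoiding path of minuses, all of
them next to~$\gamma$. After~$g$, these faces have degree exactly two, so they lie
in an infinite strand. That strand is a whole cluster and thus contains~$g$. We
have shown that the union of the infinite strands contains all its neighbors, so
it is all of~$\Tri$.

\smallskip
\emph{Step 3: conclusion.}
If~$\sigma$ has an infinite strand, then so does~$\sigma^S$. By Step~2, all faces
have degree two in both. Let~$z\in S$ have maximal real part. The face~$z+1$ is not
in~$S$, and~$z$ is its only neighbor in~$S$. So its degrees in~$\sigma$
and~$\sigma^S$ differ by one, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
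By Lemmata~\ref{lem:flip} and~\ref{lem:strand}, we may assume that no modification
of~$\sigma$ has an infinite strand. Suppose that a line of minuses passes through a
face~$f\in\Lambda_n$. All faces on this line have degree at least two. Follow it
from~$f$, in either direction, up to the first face~$g$ of degree three
(possibly~$g=f$). Such a face exists because strands are finite. The faces visited
before~$g$ have degree two, so \emph{every} line of minuses through~$f$ passes
through~$g$. Flip~$g$. Now no line of minuses passes through~$f$.

The flip creates no minus, and hence no new line of minuses. After at
most~$|\Lambda_n|$ repetitions, we reach a modification~$\tau\ge\sigma$ in which no
line of minuses meets~$\Lambda_n$. By planar duality (Lemma~\ref{lem:dual}),
$\Lambda_n$ meets at most one infinite plus cluster of~$\tau$.
\end{proof}

\section{End of the proof: ergodicity of the spins}\label{sec:ergodic}

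\begin{proof}[Proof of Lemma~\ref{lem:ergodic}]
Let~$A$ be translation-invariant and let~$\eps>0$. Choose~$n$ and an event~$B$
determined by the spins in~$\Lambda_n$ with~$\Prob(A\oplus B)<\eps$. The
translate~$B_t$ of~$B$ is determined by the spins in~$\Lambda_n+t$, and it also
satisfies~$\Prob(A\oplus B_t)<\eps$. Take~$S$ from Lemma~\ref{lem:switch}, and
choose~$t$ so far away that~$S$ meets~$\Lambda_n+t$ with probability less
than~$\eps$. Consider the equalities
\[
\ind_A(-\sigma)=\ind_B(-\sigma)=\ind_B(\sigma^S)=\ind_A(\sigma^S)
=\ind_{B_t}(\sigma^S)=\ind_{B_t}(\sigma)=\ind_A(\sigma).
\]
The second always holds, since~$S\supset\Lambda_n$. The fifth fails with
probability less than~$\eps$, by the choice of~$t$. So does each of the other four,
because~$-\sigma$, $\sigma^S$ and~$\sigma$ all have law~$\Prob$. As~$\eps$ is
arbitrary, $\ind_A(-\sigma)=\ind_A(\sigma)$ almost surely. Thus~$A$ agrees almost
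surely with~$A\cup(-A)$. This is a translation-invariant event determined by~$w$,
so it is trivial by ergodicity of~$\Loop$.
\end{proof}

\appendix

\section{Two standard facts from percolation theory}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:BK}]
We follow~\cite{BK}. If the claim fails, some fixed finite set~$K$ is a
trifurcation with positive probability. Pack order~$n^2$ disjoint translates
of~$K$ into~$\Lambda_{n-1}$. The expected number of trifurcations among them is of
order~$n^2$.

In the graph of pluses in~$\Lambda_n$, contract each of these trifurcations to a
vertex. Take a spanning tree of every component, and repeatedly delete leaves that
are not in~$\partial\Lambda_n$. Each contracted vertex is connected to three faces
of~$\partial\Lambda_n$ and separates them from one another. It therefore has degree
at least three in the remaining forest. A finite forest has no more such vertices
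than leaves, and here there are at most~$6n$ leaves. This is a contradiction for
large~$n$.
\end{proof}

\begin{Lem}\label{lem:dual}
A connected set of faces~$\Lambda$ that meets two distinct infinite plus clusters
also meets a line of minuses.
\end{Lem}

\begin{proof}
Call the clusters~$C$ and~$C'$. Remove~$C$ and its neighbors from~$\Tri$, and
let~$D$ be the remaining component that contains~$C'$. Let~$Z$ be the set of faces
outside~$D$ with a neighbor in~$D$. Each of them is a minus with a neighbor in~$C$.
Every path from~$D$ to~$C$ meets~$Z$, and so~$\Lambda$ does.

The six neighbors of a face~$z\in Z$ form a circuit through a face of~$C$ and a
face of~$D$. Both arcs between these two faces meet~$Z$, so~$z$ has at least two
neighbors in~$Z$. Moreover, $Z$ contains no cycle. Indeed, the infinite connected
sets~$C$ and~$D$ would lie outside it. Joining three faces of the cycle to~$C$,
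to~$D$ and to a point inside the cycle would give a planar graph with a~$K_{3,3}$
minor. Hence~$Z$ spans a forest of minimal degree at least two, and each face
of~$Z$ lies on a line contained in~$Z$.
\end{proof}

\end{document}
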